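\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Nonlocal homogenization by duality]{Quantitative periodic homogenization of nonlocal Dirichlet problems by duality}
\author{Claude}
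\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^2$ convergence rates of Kim, Nowak and Weidner for nonlocal Dirichlet problems with periodic coefficients, including the rate $\eps(1+|\ln\eps|)^{3/2}$ in the critical case. The proof combines one bilinear estimate with difference quotients and duality. It applies to measurable coefficients and Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

For second-order elliptic equations with periodic coefficients, $L^2$ convergence rates in bounded domains are well understood; see Griso \cite{Gri06}, Kenig, Lin and Shen \cite{KLS12}, Suslina \cite{Sus13} and the book \cite{She18}. Correctors are central to that theory, because the solutions do not converge strongly in the energy space.

Operators modelled on the fractional Laplacian behave differently. Their homogenized coefficient is a plain average, and the solutions do converge strongly in the energy space. In this note we quantify the convergence of the energies directly and deduce the $L^2$ rates from it. The boundary singularity of the homogenized solution then has to be controlled only in the $L^2$-based Sobolev scale, where an elementary argument suffices.

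\subsection{Convergence rates for nonlocal Dirichlet problems}
Let $s\in(0,1)$, $\eps\in(0,1]$, $\Lambda\geq1$ and $\T^n\coloneqq(-\frac12,\frac12]^n$. Let $K:\R^n\times\R^n\to\R$ be measurable, with
\begin{equation}\label{eq:K}
\Lambda^{-1}\leq K(x,y)=K(y,x)\leq\Lambda,\qquad K(x+i,y+j)=K(x,y)\quad\text{for all }i,j\in\Z^n.
\end{equation}
Denote by $\oK$ the mean of $K$ over $\T^n\times\T^n$, and set
\[
L_\eps u(x)\coloneqq\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}K\Big(\frac x\eps,\frac y\eps\Big)\,dy,\qquad
\oL u(x)\coloneqq\oK\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.
\]
In a bounded domain $\Omega\subset\R^n$, we compare the weak solutions (see Section~\ref{sec:prelim}) of
\begin{equation}\label{eq:dirichlet}
\left\{\begin{aligned}
L_\eps u_\eps&=h&&\text{in }\Omega,\\
u_\eps&=g&&\text{in }\R^n\setminus\Omega,
\end{aligned}\right.
\qquad\qquad
\left\{\begin{aligned}
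\oL\ou&=h&&\text{in }\Omega,\\
\ou&=g&&\text{in }\R^n\setminus\Omega.
\end{aligned}\right.
\end{equation}

\begin{theorem}[Quantitative homogenization]\label{thm:main}
Let $s\in(0,1)$ and $\eps\in(0,1]$, let $\Omega$ be a bounded Lipschitz domain, and let $K$ be measurable and satisfy \eqref{eq:K}. Put $X\coloneqq L^2(\Omega)$ if $s\neq\frac12$ and $X\coloneqq H^{1/2}(\Omega)$ if $s=\frac12$. Then for all $h\in X$ and $g\in W^{1,\infty}(\R^n)$, the weak solutions of \eqref{eq:dirichlet} satisfy
\begin{equation}\label{eq:rate}
\|u_\eps-\ou\|_{L^2(\Omega)}\leq c\big(\|h\|_X+\|g\|_{W^{1,\infty}(\R^n)}\big)
\begin{cases}
\eps^{2s},&s<\frac12,\\
\eps(1+|\ln\eps|)^{3/2},&s=\frac12,\\
\eps^{2-2s},&s>\frac12,
\end{cases}
\end{equation}
where $c=c(n,s,\Lambda,\Omega)$.
\end{theorem}

The rates \eqref{eq:rate} are due to Kim, Nowak and Weidner \cite[Theorem~1.1]{KNW26}, who assume that $\Omega$ is $C^{1,\alpha}$, that $K$ is H\"older continuous and that $h\in C^{1,\alpha}(\overline\Omega)$. Since $C^{1,\alpha}(\overline\Omega)$ embeds continuously into $X$, Theorem~\ref{thm:main} contains their statement. Their proof uses a two-scale expansion with two correctors, an auxiliary problem in an enlarged domain, regularity estimates uniform in $\eps$, and bounds for the Green function and the Poisson kernel of $L_\eps$. For $s=\frac12$, the expansion is carried out a second time with improved kernel bounds. None of these tools is needed here. In particular, we neither use nor reprove the uniform regularity theorem \cite[Theorem~1.2]{KNW26}, which is of independent interest.

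The authors of \cite{KNW26} also announce a forthcoming proof without correctors and without regularity of $K$. The extension to measurable coefficients was therefore first claimed by them. The announcement gives no details of the method, and we have not seen that work.

\subsection{Further related results}
Kassmann, Piatnitski and Zhizhina \cite{KPZ19} identified $\oL$ as the limit of $L_\eps$. The first rates in bounded domains were obtained by Chen, Chen, Kumagai and Wang \cite{CCKW24} for $C^2$ coefficients. They reach the powers of $\eps$ in \eqref{eq:rate} when $\ou\in C^2_c(\Omega)$, and slower rates in $L^1$ in general. On $\R^n$, Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ24} used Floquet--Bloch theory to prove resolvent estimates with these powers, and with a factor $(1+|\ln\eps|)^2$ at $s=\frac12$. Our argument recovers their result without this factor; see Remark~\ref{rem:whole}. Expansions of higher order on $\R^n$ can be found in \cite{PSSZ26,CCKW26}.

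\subsection{Proof strategy}
Let $\sigma\coloneqq\min\{s,1-s\}$, so that the power of $\eps$ in \eqref{eq:rate} is $\eps^{2\sigma}$. We work with a norm $\|\cdot\|_\eps$ that agrees with the $H^s$ norm at frequencies above $1/\eps$, and with $\eps^\sigma$ times the $H^{s+\sigma}$ norm below. The proof has three parts.

First, the difference of the energy forms of $L_\eps$ and $\oL$ is bounded by $c\|u\|_\eps\|v\|_\eps$ (Section~\ref{sec:energy}). This is the main point. We write $|z|^{-n-2s}$ as the sum of a kernel with second moment $c\eps^{2-2s}$ and a kernel with Fourier support in $\{|\xi|\leq1/\eps\}$, both nonnegative. The first needs no cancellation. Against the second, the coefficient averages out \emph{exactly} at low frequencies, so no logarithm is lost at $s=\frac12$.

Second, solutions of the homogenized problem satisfy $\|w\|_\eps\lesssim\eps^\sigma$ when $s\neq\frac12$ (Section~\ref{sec:reg}). When $s=\frac12$, we lose a factor $1+|\ln\eps|$ for right-hand sides in $L^2$, and only its square root for the data of Theorem~\ref{thm:main}.

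Third, by duality the $L^2$ error is at most the product of two such norms (Section~\ref{sec:rates}). This explains both the power $2\sigma$ and the exponent $\frac32=1+\frac12$.

Several ingredients are borrowed. The duality argument is that of Aubin and Nitsche \cite{Aub67,Nit68}, used in homogenization in \cite{Gri06,Sus13}. Fourier cutoffs at frequency $1/\eps$ appear in the work of Birman and Suslina \cite{BS07}, and averaging over shifts in that of Zhikov and Pastukhova \cite{ZP05}. Our splitting of the kernel is the familiar subordination formula, with a band-limited profile in place of the Gaussian. Section~\ref{sec:reg} follows the difference quotient method of Savar\'e \cite{Sav98}, which was adapted to the fractional Laplacian by Borthagaray and Nochetto \cite{BN23} and by Borthagaray, Li and Nochetto \cite{BLN24}. For $s\neq\frac12$, Proposition~\ref{prop:reg} is in substance a consequence of their shift theorems. We prove it in full, since the same computation yields the logarithms at $s=\frac12$.

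\subsection{AI statement}
This text was written by an AI system.

\section{Preliminaries}\label{sec:prelim}
Constants $c\geq1$ may change from line to line and depend only on $n,s,\Lambda,\Omega$. Functions of $x$ are real-valued, and norms and integrals are taken over $\R^n$ unless we indicate otherwise. We fix the following notation.
\begin{itemize}
\item $\widehat u$ is the unitary Fourier transform, $\jp\xi\coloneqq(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^r}\coloneqq\|\jp\xi^r\widehat u\|_{L^2}$. The pairing of $H^{-s}$ with $H^s$ is $\langle\cdot,\cdot\rangle$, and $\tau_zu\coloneqq u(\cdot-z)$.
\item $V\coloneqq\{\varphi\in H^s(\R^n):\varphi=0\text{ a.e. in }\R^n\setminus\Omega\}$, and $R\geq1$ is such that $\Omega\subset B_R$.
\item $\sigma\coloneqq\min\{s,1-s\}$. We set $\ell\coloneqq1$ if $s\neq\frac12$ and $\ell\coloneqq1+|\ln\eps|$ if $s=\frac12$.
\item $m(\xi)\coloneqq\min\{1,\eps\jp\xi\}$ and $\|u\|_\eps\coloneqq\|\jp\xi^sm^\sigma\widehat u\|_{L^2}$.
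\end{itemize}
Since $m\leq1$, $m\leq\eps\jp\xi$ and $m=m^sm^{1-s}\leq\eps^s\jp\xi^sm^\sigma$, we have
\begin{equation}\label{eq:norms}
\|u\|_\eps\leq\|u\|_{H^s},\qquad\|u\|_\eps\leq\eps^\sigma\|u\|_{H^{s+\sigma}},\qquad\|m\widehat u\|_{L^2}\leq\eps^s\|u\|_\eps.
\end{equation}

\subsection{Energies and weak solutions}
Define
\[
\cE_\eps(u,v)\coloneqq\frac12\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}K\Big(\frac x\eps,\frac y\eps\Big)\,dx\,dy.
\]
Let $\oE$ be the same form with coefficient $\oK$, and let $\cD\coloneqq\cE_\eps-\oE$. The coefficient of $\cD$ is
\[
k(x,y)\coloneqq K(x/\eps,y/\eps)-\oK.
\]
It is symmetric and $\eps\Z^{2n}$-periodic, has mean zero, and satisfies $|k|\leq\Lambda$.

For an even kernel $J\geq0$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\frac12\iint|u(x)-u(y)|^2J(x-y)\,dx\,dy=\int a_J|\widehat u|^2\,d\xi,\qquad a_J(\xi)\coloneqq\int(1-\cos z\cdot\xi)J(z)\,dz.
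\end{equation}
For $J=|z|^{-n-2s}$ we have $a_J=\kappa|\xi|^{2s}$ with $\kappa=\kappa(n,s)>0$. Hence $\oL$ is the Fourier multiplier $\kappa\oK|\xi|^{2s}$, and $\oE(u,v)=\langle\oL u,v\rangle$ on $H^s$. For $\varphi\in V$, the region $|y|>2R$ of the double integral controls $\|\varphi\|^2_{L^2}$. Therefore
\begin{equation}\label{eq:coercive}
\|\varphi\|_{H^s}^2\leq c\min\{\cE_\eps(\varphi,\varphi),\oE(\varphi,\varphi)\}\qquad\text{for all }\varphi\in V.
\end{equation}

Fix $\zeta\in C_c^\infty(\R^n)$ with $\zeta=1$ in $B_{3R}$, and split the exterior datum as
\begin{equation}\label{eq:gsplit}
g=g_0+g_\infty,\qquad g_0\coloneqq\zeta g\in H^1\cap W^{1,\infty},\qquad g_\infty\coloneqq(1-\zeta)g.
\end{equation}
As $g_\infty$ is bounded and vanishes in $B_{3R}$, the integral $\cE_\eps(g,\varphi)$ converges absolutely for $\varphi\in V$. We call $u_\eps$ a weak solution of the first problem in \eqref{eq:dirichlet} if $u_\eps-g\in V$ and $\cE_\eps(u_\eps,\varphi)=\int_\Omega h\varphi$ for all $\varphi\in V$, and likewise for $\ou$. This agrees with the definition in \cite{KNW26}, since a function that is $H^s$ near $\overline\Omega$ and vanishes outside $\Omega$ belongs to $V$. For $w\in V$ and $f\in H^{-s}$, we write ``$\oL w=f$ in $\Omega$'' if $\oE(w,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in V$.

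\subsection{Periodic functions}
We will use the following form of Poisson's summation formula.

\begin{lemma}\label{lem:poisson}
Let $p\in L^\infty(\R^n)$ be $\eps\Z^n$-periodic with mean $\overline p$. If $\Phi\in L^1(\R^n)$ and $\widehat\Phi(\xi)=0$ for $|\xi|>2/\eps$, then $\int p\,\Phi=\overline p\int\Phi$.
\end{lemma}

\begin{proof}
The Fourier coefficients of the periodic function $\sum_{j\in\Z^n}\Phi(\cdot+\eps j)$ are multiples of the numbers $\widehat\Phi(2\pi i/\eps)$, $i\in\Z^n$, which vanish for $i\neq0$. So this function equals $\eps^{-n}\int\Phi$ almost everywhere. Multiply by $p$ and integrate over $\eps\T^n$.
\end{proof}

\section{Comparison of the energies}\label{sec:energy}
This section contains all the arguments that involve periodicity. Its main result does not depend on the domain.

\begin{proposition}\label{prop:bilinear}
For all $u,v\in H^s(\R^n)$ we have
\[
|\cD(u,v)|\leq c\|u\|_\eps\|v\|_\eps,
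\]
where $c=c(n,s,\Lambda)$.
\end{proposition}

\subsection{The bilinear estimate}
We begin with the splitting of the kernel.

\begin{lemma}\label{lem:split}
There are even functions $J_0,J_1\geq0$ with $J_0+J_1=|z|^{-n-2s}$ such that $J_1\in L^1\cap L^\infty$ and
\[
\int|z|^2J_0\,dz\leq c\eps^{2-2s},\qquad\int J_1\,dz\leq c\eps^{-2s},\qquad\widehat{J_1}(\xi)=0\quad\text{for }|\xi|>1/\eps.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the square of the inverse Fourier transform of a nonzero, real, radial function in $C_c^\infty(B_{1/2})$. Then $\rho\geq0$ is a radial Schwartz function, and $\widehat\rho$ is supported in $B_1$. By scaling, after multiplying $\rho$ by a positive constant,
\[
|z|^{-n-2s}=\int_0^\infty t^{-n}\rho(z/t)\,\frac{dt}{t^{1+2s}}.
\]
Let $J_0$ be the integral over $(0,\eps)$ and $J_1$ the integral over $(\eps,\infty)$. The claims follow because $t^{-n}\rho(\cdot/t)$ is bounded by $ct^{-n}$, has mass at most $c$ and second moment at most $ct^2$, and has Fourier support in $B_{1/t}$.
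\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
Write $\cD=\cD_0+\cD_1$, where $\cD_i$ has the kernel $k(x,y)J_i(x-y)$. Let $a_i\coloneqq a_{J_i}$ as in \eqref{eq:planch}, so that $0\leq a_i\leq\kappa|\xi|^{2s}$.

\textbf{Step 1. Estimate of $\cD_0$.} By Lemma~\ref{lem:split},
\[
a_0(\xi)\leq c\min\{|\xi|^{2s},\eps^{2-2s}|\xi|^2\}\leq c\jp\xi^{2s}m^{2-2s}\leq c\jp\xi^{2s}m^{2\sigma}.
\]
Thus $|k|\leq\Lambda$, the Cauchy--Schwarz inequality and \eqref{eq:planch} give $|\cD_0(u,v)|\leq c\|u\|_\eps\|v\|_\eps$.

\textbf{Step 2. Estimate of $\cD_1$.} Split $u=u^\flat+u^\sharp$, where $\widehat{u^\flat}$ is the restriction of $\widehat u$ to $\{|\xi|\leq1/\eps\}$, and split $v$ in the same way. Since $m=1$ for $|\xi|>1/\eps$, \eqref{eq:norms} gives
\begin{equation}\label{eq:high}
\|u^\sharp\|_{L^2}\leq\eps^s\|u\|_\eps,\qquad\|v^\sharp\|_{L^2}\leq\eps^s\|v\|_\eps.
\end{equation}
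By symmetry, $\cD_1(u,v)=\cD_1(u^\flat,v)+\cD_1(v^\flat,u^\sharp)+\cD_1(u^\sharp,v^\sharp)$. The last term satisfies
\[
|\cD_1(u^\sharp,v^\sharp)|\leq2\Lambda\|J_1\|_{L^1}\|u^\sharp\|_{L^2}\|v^\sharp\|_{L^2}\leq c\|u\|_\eps\|v\|_\eps.
\]
The first two terms have the same form, and $\|u^\sharp\|_\eps\leq\|u\|_\eps$. So it suffices to estimate
\[
\cD_1(u^\flat,v)=\int v(x)\int k(x,y)\,(u^\flat(x)-u^\flat(y))J_1(x-y)\,dy\,dx.
\]
For fixed $x$, the function $y\mapsto(u^\flat(x)-u^\flat(y))J_1(x-y)$ is integrable and has Fourier support in $\{|\xi|\leq2/\eps\}$. By Lemma~\ref{lem:poisson}, we may replace $k(x,y)$ by its mean $p(x)$ with respect to $y$. Hence
\[
\cD_1(u^\flat,v)=\int p\,v\,Tu^\flat\,dx,
\]
where $T$ is the Fourier multiplier with symbol $a_1$. The function $p$ is $\eps\Z^n$-periodic with mean zero, and $|p|\leq\Lambda$. The product $v^\flat\,Tu^\flat$ is again integrable with Fourier support in $\{|\xi|\leq2/\eps\}$. A second application of Lemma~\ref{lem:poisson} gives $\int p\,v^\flat\,Tu^\flat=0$. Therefore, by \eqref{eq:high},
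\[
|\cD_1(u^\flat,v)|\leq\Lambda\|v^\sharp\|_{L^2}\|Tu^\flat\|_{L^2}\leq\Lambda\|v\|_\eps\|\eps^sa_1\widehat{u^\flat}\|_{L^2}\leq c\|v\|_\eps\|u\|_\eps.
\]
In the last step we used that $\eps^sa_1\leq\kappa|\xi|^s(\eps|\xi|)^s\leq\kappa\jp\xi^sm^\sigma$ for $|\xi|\leq1/\eps$.
\end{proof}

\subsection{The exterior datum at infinity}
Proposition~\ref{prop:bilinear} does not apply to $g_\infty$, which need not be square integrable. However, $g_\infty$ vanishes near $\Omega$, and a cruder averaging is enough.

\begin{lemma}\label{lem:tail}
Let $\|g\|_{W^{1,\infty}}\leq1$ and let $g_\infty$ be as in \eqref{eq:gsplit}. There is a function $q$ with $\|q\|_{H^1}\leq c$ such that for all $\varphi\in V$,
\[
\oE(g_\infty,\varphi)=-\int q\varphi\qquad\text{and}\qquad|\cD(g_\infty,\varphi)|\leq c\eps^s\|\varphi\|_\eps.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(B_{2R})$ with $\eta=1$ in $B_R$, and put $G(x,y)\coloneqq\eta(x)g_\infty(y)|x-y|^{-n-2s}$. This function is Lipschitz, and
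\begin{equation}\label{eq:G}
|G|+|\nabla G|\leq c\,\mathbf 1_{B_{2R}}(x)(1+|y|)^{-n-2s}.
\end{equation}
Let $\Phi(x,y)\coloneqq\varphi(x)G(x,y)$. Since $g_\infty\varphi=0$, we have $\oE(g_\infty,\varphi)=-\oK\iint\Phi$ and $\cD(g_\infty,\varphi)=-\iint k\,\Phi$. The first claim follows with $q\coloneqq\oK\int G(\cdot,y)\,dy$.

As $k$ has mean zero, the average of $\iint k\,\tau_Z\Phi$ over $Z=(z,z')\in\eps\T^{2n}$ vanishes. Hence
\[
|\cD(g_\infty,\varphi)|\leq\Lambda\sup_{Z\in\eps\T^{2n}}\|\Phi-\tau_Z\Phi\|_{L^1(\R^{2n})}.
\]
Now $\Phi-\tau_Z\Phi=(\varphi-\tau_z\varphi)G+(\tau_z\varphi)(G-\tau_ZG)$. By \eqref{eq:G}, the $L^1$ norm of this function is at most
\[
c\|\varphi-\tau_z\varphi\|_{L^2}+c\eps\|\varphi\|_{L^2}\leq c\|m\widehat\varphi\|_{L^2},
\]
because $|1-e^{-iz\cdot\xi}|+\eps\leq cm(\xi)$. The second claim now follows from \eqref{eq:norms}.
\end{proof}

\section{Regularity for the homogenized problem}\label{sec:reg}
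We now estimate solutions of the constant coefficient problem in the norm $\|\cdot\|_\eps$.

\begin{proposition}\label{prop:reg}
Let $w\in V$ satisfy $\oL w=f$ in $\Omega$.
\begin{itemize}
\item[(i)] If $\|f\|_{H^{\sigma-s}}\leq1$, then $\|w\|_\eps\leq c\,\ell\,\eps^\sigma$.
\item[(ii)] If $s=\frac12$ and $f=f_0-\oL g_0$ with $\|f_0\|_{H^{1/2}}+\|g_0\|_{H^1}+\|g_0\|_{W^{1,\infty}}\leq1$, then $\|w\|_\eps\leq c\,\ell^{1/2}\eps^{1/2}$.
\end{itemize}
\end{proposition}

For part (ii) we need a consequence of the maximum principle, in the spirit of Kato's inequality up to the boundary \cite{BP08}. The test function in it need not vanish outside $\Omega$.

\begin{lemma}\label{lem:max}
Let $W\in V$ satisfy $\oL W=F$ in $\Omega$, with $F\in L^2$. Then for all $\phi\in H^s\cap L^\infty$,
\[
|\oE(W,\phi)|\leq2\|F\|_{L^1(\Omega)}\|\phi\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, $\oE(\psi,\psi)$ has a unique minimizer $\psi$ in $\phi+V$. Truncating $\psi$ at the levels $\pm\|\phi\|_{L^\infty}$ keeps it in $\phi+V$ and does not increase its energy. Thus $|\psi|\leq\|\phi\|_{L^\infty}$. Minimality also gives $\oE(W,\psi)=0$, and so $\oE(W,\phi)=\oE(W,\phi-\psi)=\int_\Omega F(\phi-\psi)$.
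\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
In both cases $\|f\|_{H^{-s}}\leq c$, so $\|w\|_{H^s}\leq c$ by \eqref{eq:coercive}.

\textbf{Step 1. Localization.} Since $\Omega$ is Lipschitz, every point of $\overline\Omega$ has an open neighborhood $U$ and an open ball $D\subset B_1$, not necessarily centered at the origin, such that
\begin{equation}\label{eq:cone}
(\Omega\cap U)+z\subset\Omega\qquad\text{for all }z\in\Gamma\coloneqq\bigcup_{0<t\leq1}tD.
\end{equation}
By a finite partition of unity, it suffices to estimate $W\coloneqq\chi w$ for a fixed $\chi\in C_c^\infty(U)$. We have $W\in V$, $\|W\|_{H^s}\leq c$ and
\[
\oL W=F\coloneqq\chi f+[\oL,\chi]w\qquad\text{in }\Omega,
\]
where $[\oL,\chi]w\coloneqq\oL(\chi w)-\chi\oL w$. By Lemma~\ref{lem:comm}, this commutator maps $H^s$ boundedly into $H^{1-s}$.

\textbf{Step 2. Testing with differences.} For $z\in\Gamma$ we have $\tau_zW\in V$ by \eqref{eq:cone}. Testing the equation with $W-\tau_zW$ gives
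\begin{equation}\label{eq:test}
\kappa\oK\int|\xi|^{2s}(1-\cos z\cdot\xi)|\widehat W|^2\,d\xi=\langle F,W-\tau_zW\rangle.
\end{equation}
We integrate this identity against the measure
\begin{equation}\label{eq:mu}
d\mu(z)\coloneqq\eps^{2\sigma}(\eps+|z|)^{-n-2\sigma}\mathbf 1_\Gamma(z)\,dz.
\end{equation}
By the elementary Lemma~\ref{lem:mu}, it satisfies
\begin{align}
m(\xi)^{2\sigma}&\leq c\int(1-\cos z\cdot\xi)\,d\mu(z)&&\text{for }|\xi|\geq1,\label{eq:mulower}\\
\int\min\{1,|z|\jp\xi\}\,d\mu(z)&\leq c\,\ell\,m(\xi)^{2\sigma}&&\text{for all }\xi.\label{eq:muupper}
\end{align}
The frequencies $|\xi|\leq1$ contribute at most $c\eps^{2\sigma}\|W\|_{L^2}^2$ to $\|W\|_\eps^2$. Hence \eqref{eq:test} and \eqref{eq:mulower} yield
\begin{equation}\label{eq:key}
\|W\|_\eps^2\leq c\eps^{2\sigma}+c\int|\langle F,W-\tau_zW\rangle|\,d\mu(z).
\end{equation}

\textbf{Step 3. Proof of (i).} Here $\|F\|_{H^{\sigma-s}}\leq c$, since $\sigma-s\leq1-s$. We use $|1-e^{-iz\cdot\xi}|\leq2\min\{1,|z|\jp\xi\}$, then \eqref{eq:muupper}, and then $m^\sigma\leq\eps^\sigma\jp\xi^\sigma$, to find
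\[
\int|\langle F,W-\tau_zW\rangle|\,d\mu\leq c\,\ell\int m^{2\sigma}|\widehat F||\widehat W|\,d\xi\leq c\,\ell\,\eps^\sigma\|F\|_{H^{\sigma-s}}\|W\|_\eps.
\]
As $\|W\|_\eps<\infty$, \eqref{eq:key} and Young's inequality give $\|W\|_\eps\leq c\,\ell\,\eps^\sigma$.

\textbf{Step 4. Proof of (ii).} Now $s=\sigma=\frac12$, and
\[
F=F_0-\oL G_0,\qquad\text{where}\quad F_0\coloneqq\chi f_0+[\oL,\chi](w+g_0),\quad G_0\coloneqq\chi g_0.
\]
We have $\|F_0\|_{H^{1/2}}+\|G_0\|_{H^1}+\|\nabla G_0\|_{L^\infty}\leq c$, and in particular $\|F\|_{L^2}\leq c$. Plancherel's theorem and Lemma~\ref{lem:max} give, respectively,
\begin{align*}
|\langle F_0,W-\tau_zW\rangle|&\leq|z|\,\|F_0\|_{H^{1/2}}\|W\|_{H^{1/2}}\leq c|z|,\\
|\langle\oL G_0,W-\tau_zW\rangle|&=|\oE(W,G_0-\tau_{-z}G_0)|\leq2\|F\|_{L^1(\Omega)}\|\nabla G_0\|_{L^\infty}|z|\leq c|z|.
\end{align*}
By \eqref{eq:muupper} with $\xi=0$, we have $\int|z|\,d\mu\leq c\,\ell\,\eps$. So \eqref{eq:key} gives $\|W\|_\eps^2\leq c\,\ell\,\eps$.
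\end{proof}

\section{Convergence rates}\label{sec:rates}
It remains to combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity we may assume $\|h\|_X+\|g\|_{W^{1,\infty}}\leq1$. Put $e\coloneqq u_\eps-\ou\in V$. Our goal is $\|e\|_{L^2}\leq c\,\ell^{3/2}\eps^{2\sigma}$, which is \eqref{eq:rate}.

If $s\neq\frac12$, extend $h$ by zero. If $s=\frac12$, extend it so that $\|h\|_{H^{1/2}(\R^n)}\leq c$. This is possible because a bounded Lipschitz domain admits a bounded extension from $H^{1/2}(\Omega)$ to $H^{1/2}(\R^n)$ \cite[Theorem~5.4]{DPV12}.

\textbf{Step 1. The equation for the error.} By \eqref{eq:gsplit} and Lemma~\ref{lem:tail}, the function $w\coloneqq\ou-g\in V$ solves
\[
\oL w=h+q-\oL g_0\qquad\text{in }\Omega.
\]
Since $\|\oL g_0\|_{H^{1-2s}}\leq c\|g_0\|_{H^1}\leq c$ and $\sigma-s=\min\{0,1-2s\}$, the right-hand side has norm at most $c$ in $H^{\sigma-s}$. We apply Proposition~\ref{prop:reg}(i) if $s\neq\frac12$, where $\ell=1$, and Proposition~\ref{prop:reg}(ii) if $s=\frac12$. In both cases $\|w\|_\eps\leq c\,\ell^{1/2}\eps^\sigma$. Moreover $\|g_0\|_\eps\leq c\eps^\sigma$ by \eqref{eq:norms}, because $s+\sigma\leq1$.

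Subtracting the two equations in \eqref{eq:dirichlet}, we obtain for $\varphi\in V$
\[
\cE_\eps(e,\varphi)=-\cD(\ou,\varphi)=-\cD(w+g_0,\varphi)-\cD(g_\infty,\varphi).
\]
Proposition~\ref{prop:bilinear}, Lemma~\ref{lem:tail} and $\eps^s\leq\eps^\sigma$ therefore give
\begin{equation}\label{eq:error}
|\cE_\eps(e,\varphi)|\leq c\,\ell^{1/2}\eps^\sigma\|\varphi\|_\eps\qquad\text{for all }\varphi\in V.
\end{equation}

\textbf{Step 2. The dual problem.} By \eqref{eq:coercive} and the Lax--Milgram theorem, there are $v_\eps,\ov\in V$ with
\[
\cE_\eps(v_\eps,\varphi)=\oE(\ov,\varphi)=\int e\varphi\qquad\text{for all }\varphi\in V.
\]
By \eqref{eq:coercive}, Proposition~\ref{prop:bilinear} and \eqref{eq:norms},
\[
\|v_\eps-\ov\|_{H^s}^2\leq c\,\cE_\eps(v_\eps-\ov,v_\eps-\ov)=-c\,\cD(\ov,v_\eps-\ov)\leq c\|\ov\|_\eps\|v_\eps-\ov\|_{H^s}.
\]
Together with \eqref{eq:norms} and Proposition~\ref{prop:reg}(i), which applies since $\sigma\leq s$, this shows that
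\[
\|v_\eps\|_\eps\leq\|\ov\|_\eps+\|v_\eps-\ov\|_{H^s}\leq c\|\ov\|_\eps\leq c\,\ell\,\eps^\sigma\|e\|_{L^2}.
\]
Finally, we take $\varphi=v_\eps$ in \eqref{eq:error} and conclude that
\[
\|e\|_{L^2}^2=\cE_\eps(e,v_\eps)\leq c\,\ell^{3/2}\eps^{2\sigma}\|e\|_{L^2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:whole}
The same two steps apply on $\R^n$. Take $V=H^s(\R^n)$ and $g=0$, and add $\int uv$ to both energies, which makes them coercive and leaves $\cD$ unchanged. Since $s+\sigma\leq2s$, \eqref{eq:norms} gives $\|(\oL+1)^{-1}f\|_\eps\leq c\eps^\sigma\|f\|_{L^2}$, and this replaces Proposition~\ref{prop:reg}. We obtain
\[
\|(L_\eps+1)^{-1}-(\oL+1)^{-1}\|_{L^2(\R^n)\to L^2(\R^n)}\leq c(n,s,\Lambda)\,\eps^{2\sigma}\qquad\text{for every }s\in(0,1).
\]
\end{remark}

\appendix
\section{Auxiliary estimates}
We prove the two elementary facts used in Section~\ref{sec:reg}.

\begin{lemma}\label{lem:comm}
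For $\chi\in C_c^\infty(\R^n)$ and $v\in H^s$, we have $\|[\oL,\chi]v\|_{H^{1-s}}\leq c(n,s,\Lambda,\chi)\|v\|_{H^s}$.
\end{lemma}

\begin{proof}
Up to a constant factor, the Fourier transform of $[\oL,\chi]v$ is
\[
\int\big(|\xi|^{2s}-|\eta|^{2s}\big)\widehat\chi(\xi-\eta)\widehat v(\eta)\,d\eta.
\]
We claim that
\[
\jp\xi^{1-s}\big||\xi|^{2s}-|\eta|^{2s}\big|\leq c\jp{\xi-\eta}^2\jp\eta^s.
\]
If $|\eta|\geq2\jp{\xi-\eta}$, then every point between $\xi$ and $\eta$ has modulus comparable to $\jp\eta$, and the claim follows from the mean value theorem. Otherwise $\jp\xi+\jp\eta\leq c\jp{\xi-\eta}$, and the left-hand side is at most $c\jp{\xi-\eta}^{1+s}$. Since $\jp\cdot^2\widehat\chi\in L^1$, Young's convolution inequality proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mu}
The measure \eqref{eq:mu} satisfies \eqref{eq:mulower} and \eqref{eq:muupper}, with $c=c(n,s,D)$.
\end{lemma}

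\begin{proof}
The function $\theta\mapsto\int_D(1-\cos z\cdot\theta)\,dz$ is continuous, is positive for $\theta\neq0$, and tends to $|D|$ as $|\theta|\to\infty$. So it is at least $1/c$ for $|\theta|\geq1$. Given $|\xi|\geq1$, let $t\coloneqq\max\{\eps,1/|\xi|\}\leq1$. Then $|t\xi|\geq1$, $tD\subset\Gamma$, and $\eps+|z|\leq2t$ on $tD$. Hence
\[
\int(1-\cos z\cdot\xi)\,d\mu\geq\frac{\eps^{2\sigma}t^n}{(2t)^{n+2\sigma}}\int_D(1-\cos z\cdot t\xi)\,dz\geq\frac1c\Big(\frac\eps t\Big)^{2\sigma}.
\]
Since $\eps/t=\min\{1,\eps|\xi|\}\geq m(\xi)/\sqrt2$, this is \eqref{eq:mulower}.

The total mass of $\mu$ is at most $c$, which gives \eqref{eq:muupper} when $m(\xi)=1$. Suppose now that $m(\xi)=\eps\jp\xi$. If $s\neq\frac12$, then $0<2\sigma<1$, and the integral in \eqref{eq:muupper} is at most
\[
\eps^{2\sigma}\int\min\{1,|z|\jp\xi\}\,|z|^{-n-2\sigma}\,dz\leq c(\eps\jp\xi)^{2\sigma}.
\]
If $s=\frac12$, it is at most $\eps\jp\xi\int_{B_1}(\eps+|z|)^{-n}\,dz\leq c\,\ell\,\eps\jp\xi$.
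\end{proof}

\end{document}
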